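# Topological conjugacy of one-dimensional cellular automata is Σ¹₁-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jalonen and Kari proved that conjugacy of one-sided cellular automata is undecidable. Salo proved the same for reversible cellular automata and conjectured that this problem is $\Sigma^1_1$-complete. We prove the conjecture for every nontrivial full shift. We also prove $\Sigma^1_1$-completeness for surjective one-sided automata over a fixed alphabet, and for the subsystem problem in both settings.

## 1. Known and new results

A cellular automaton (CA) is a continuous shift-commuting self-map of $A^{\mathbb M}$, given by a local rule. It is *one-sided* if $\mathbb M=\mathbb N$ and *two-sided* if $\mathbb M=\mathbb Z$. An *embedding* of $G$ in $F$ is a continuous injection $\phi$ with $\phi G=F\phi$. A *conjugacy* is a bijective embedding. It is *strong* if it also commutes with the shift.

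**Previous results.**

- Jalonen and Kari [1, 2] proved that pairs of one-sided CA in which the first has larger entropy are recursively inseparable from strongly conjugate pairs of zero entropy. Hence the conjugacy, factor and subsystem problems are undecidable.
- Salo [3] proved that conjugacy and embeddability of reversible CA are $\Sigma^0_1$-hard on every nontrivial two-sided full shift. He noted that conjugacy is $\Sigma^1_1$, left its exact complexity open, and suggested the conjecture that it is $\Sigma^1_1$-complete [3, §1.2].
- The method was recently extended to Brin–Thompson groups [4] and to conjugacy of a reversible CA with its inverse [5].

All these reductions start from $\Sigma^0_1$ problems and produce conjugacies given by finite rules. To my knowledge, $\Sigma^0_1$-hardness was the best known lower bound. For strong conjugacy it is optimal, since that relation is $\Sigma^0_1$. For topological conjugacy we prove the following.

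**Theorem 1.** Consider either of these classes:

- **(a)** surjective one-sided CA on $A_0^{\mathbb N}$, for a certain fixed alphabet $A_0$;
- **(b)** reversible CA on $A^{\mathbb Z}$, for any fixed alphabet with $|A|\ge2$.

For every $\Sigma^1_1$ set $Q\subseteq\mathbb N$, one can compute from $e$ two automata $F_e,G_e$ in the class such that:

- if $e\in Q$, then $F_e$ and $G_e$ are conjugate;
- if $e\notin Q$, then $G_e$ does not embed in $F_e$.

**Corollary 2.** In both classes:

1. Conjugacy and embeddability are $\Sigma^1_1$-complete.
2. No $\Pi^1_1$ set contains all conjugate pairs and omits all pairs $(F,G)$ for which $G$ does not embed in $F$. In particular, no arithmetical or hyperarithmetical set separates them.
3. Some conjugate pairs have no hyperarithmetical conjugacy, hence no computable one.

*Proof.* A continuous map of Cantor spaces is coded by a function $\mathbb N\to\mathbb N$. Being an embedding or a conjugacy is arithmetical in the code, so both problems are $\Sigma^1_1$. Theorem 1 with a complete $Q$ gives items 1 and 2. By Kleene's theorem, existential quantification over hyperarithmetical functions preserves $\Pi^1_1$ [6]. So item 3 follows from item 2. ∎

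Grouping cells preserves conjugacy, so these results also hold for radius one if the alphabet may vary.

**Method.** Our automata do not compute in time. A static track spells a path of a counter machine, and bit streams flow past it. Up to conjugacy, the dynamics remembers only a *set* of marks made by the path, not their order or timing (§§2–3). Conjugacy then reduces to finding a mark-preserving homeomorphism between spaces of valid paths (§4). We build two machines for which one exists exactly when a given linear order is ill-founded (§5). Section 6 treats arbitrary alphabets.

Some ingredients are borrowed. The extension argument is in the spirit of Knaster and Reichbach [8]. Trees with infinitely repeated subtrees are standard in $\Sigma^1_1$-completeness proofs for isomorphism, as in [9]. Section 6 uses the conveyor-belt technique of Kim and Roush [10], also used in [3].

**Notation.** We write $\mathcal C=\{0,1\}^{\mathbb N}$, $\mathbb Z_6=\mathbb Z/6\mathbb Z$, and $\sigma$ for the shift. The *$n$-window* $z|_n$ of a sequence is its restriction to $[-n,n)\cap\mathbb M$.

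## 2. Marks and machines

Fix a number $d$ of counters, to be chosen in §5. Each letter $s$ of the alphabet $\Sigma$ below has a displacement $\delta(s)\in\mathbb Z^d$. Some letters make a *mark* when read at a position $p\in\mathbb Z^d$. Here $1\le j\le d$, and $\mathbf e_j$ is the $j$th unit vector.

| Letter | Displacement | Mark |
|---|---|---|
| $\mathrm{inc}_j$ | $\mathbf e_j$ | $(j,+,p_j+1)$ |
| $\mathrm{dec}_j$ | $-\mathbf e_j$ | $(j,+,p_j)$ |
| $\mathrm{zero}_j$ | $0$ | $(j,0,p_j)$ |
| $\mathrm{paint}$ | $0$ | $(\star,p_1)$ |
| $\mathrm{nop}$ | $0$ | none |
| $\mathrm{up}_j,\ \mathrm{down}_j$ | $\mathbf e_j,\ -\mathbf e_j$ | none |
| $\mathrm{wall},\ 0,\ 1$ | $0$ | none |

The letters in the first five rows are *instructions*. Those in the sixth are *silent moves*.

In a word or sequence $z$, the letter $z_i$ is read at position $p(i)$, where
$$p(0)=0,\qquad p(i+1)=p(i)+\delta(z_i).$$
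Let $R(z)$ be the set of marks made. Call $z$ *consistent* if $R(z)$ never contains both $(j,+,k)$ and $(j,0,k)$. This does not depend on the choice of origin.

A *machine* is a finite directed graph whose edges are labelled by instructions. Marks and consistency of a path refer to its labels. A *run* is a path together with counter values in $\mathbb N^d$ that change by $\delta$, such that counter $j$ is $0$ at every $\mathrm{zero}_j$.

**Lemma 3.** The path of a run is consistent. Conversely, if a consistent path makes the mark $(j,0,k)$, then $p_j-k$ is nonnegative throughout and vanishes at every $\mathrm{zero}_j$. Thus a consistent path containing $\mathrm{zero}_j$ for every $j$ is the path of a unique run.

*Proof.* In a run, $+$-marks are made at positive counter values and $0$-marks at value zero. Conversely, every step of $p_j$ between $k-1$ and $k$ makes the mark $(j,+,k)$. So in a consistent path, a mark $(j,0,k)$ forces $k=\min p_j$. ∎

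Number the edges of a machine $\Gamma$ by binary words of equal length. The *code* of an edge is its label, followed by its number, followed by $0^{40}$. Let $\ell>40$ be the code length. A sequence $z\in\Sigma^{\mathbb M}$ has an *error at $i$* if one of the following holds:

- $z_i$ is a silent move or a wall;
- $z_{[i,i+\ell)}$ contains no instruction;
- $z_i$ is an instruction, but $z_{[i,i+2\ell)}$ does not code two consecutive edges.

For $\mathbb M=\mathbb Z$, the error-free sequences are the shifts of codes of bi-infinite paths. For $\mathbb M=\mathbb N$, they are the codes of infinite paths preceded by a binary word of length less than $\ell$.

Call $z$ *valid* if it is consistent and error-free. The valid sequences form a compact set $P(\Gamma)$.

## 3. The automaton of a machine

A cell of the CA $F_\Gamma$ holds:

- a control letter $s\in\Sigma$ and a spare bit, which never change;
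- for each track $j=0,\dots,d$, a binary word of length $2+\delta_j(s)$, where $\delta_0=0$;
- two *accumulators* in $\mathbb Z_6$.

The set $A_0$ of cell states depends only on $d$.

In one step, each track word loses its first bit and appends the first bit of the corresponding word in the right neighbour. The second accumulator increases by $3$ if the control sequence has an error at this cell. The first accumulator increases by
$$3\beta\ \text{ for }\mathrm{inc}_j,\mathrm{dec}_j,\qquad 3\beta+3\ \text{ for }\mathrm{zero}_j,\qquad 2\beta\ \text{ for paint},$$
and by $0$ for other letters. Here $\beta$ is the product of the cell's first bits on tracks $0$ and $j$. For $\mathrm{inc}_j$ we use the second bit on track $j$ instead, and for paint we take $j=1$.

Concatenate the words on track $j$ into a sequence $x_j$, with the word of cell $0$ starting at index $0$. The word of cell $i$ then starts at $2i+p_j(i)$, where $p_0=0$. This identifies $A_0^{\mathbb M}$ homeomorphically with
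$$\Sigma^{\mathbb M}\times\mathcal C\times X\times(\mathbb Z_6^2)^{\mathbb M},\qquad X=(\{0,1\}^{d+1})^{\mathbb M}.$$
In these coordinates,
$$F_\Gamma(z,c,x,y)=(z,c,\sigma x,y+f(z,x)),$$
where $f$ lists the increments. So $F_\Gamma$ is surjective for $\mathbb M=\mathbb N$ and reversible for $\mathbb M=\mathbb Z$. Because of the spare bits, $F_\Gamma\cong F_\Gamma\times\mathrm{id}_{\mathcal C}$.

If cell $i$ makes a mark with last entry $k$, then
$$\beta=x_0(2i)\,x_j(2i+k).\tag{1}$$

Two continuous $\mathbb Z_6$-valued functions are *cohomologous* over a map $S$ if their difference is $u\circ S-u$ with $u$ continuous. For example, $g\circ S^n$ is cohomologous to $g$. Regarding increments as functions of $x$, formula (1) gives two facts.

**(A)** If cells $i\le i'$ make the same mark, possibly in different control sequences, their first increments are $g$ and $g\circ\sigma^{2(i'-i)}$ for some $g$. Hence they are cohomologous.

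**(B)** If $z$ is invalid, the constant $3$ is cohomologous to a sum of one or two of its increments. Use an error, or two cells making marks $(j,+,k)$ and $(j,0,k)$.

### A criterion for conjugacy

Let $S$ be a continuous self-map of a compact zero-dimensional metrizable space $B$. For a countably infinite family $f=(f_i)$ of continuous maps $B\to\mathbb Z_6$, define the skew product
$$S_f(b,y)=(Sb,(y_i+f_i(b))_i).$$
Say that $f$ *generates* $f'$ if, for all $i$ and $b$, there is a clopen set $U\ni b$ with $S^{-1}U=U$ on which $f'_i$ is cohomologous to a finite, possibly empty, sum of members of $f$.

**Lemma 4.** If $f$ and $f'$ generate each other, then $S_f\times\mathrm{id}_{\mathcal C}\cong S_{f'}\times\mathrm{id}_{\mathcal C}$.

*Proof.* For each $i$, compactness gives a finite partition into such sets $U$. Hence
$$f'_i=\sum_k a_{ik}f_k+u_i\circ S-u_i,$$
where the sum is finite, all functions are continuous, and $a_{ik}\circ S=a_{ik}$.

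Consider the joint skew product $S_{(f,f')}$, with coordinates $(b,y,y')$. The substitution
$$y'_i\longmapsto y'_i-\sum_k a_{ik}(b)y_k-u_i(b)$$
is a homeomorphism, and the new coordinates are constant along orbits. Thus $S_{(f,f')}\cong S_f\times\mathrm{id}_{\mathcal C}$. The same holds with $f$ and $f'$ exchanged. ∎

**Lemma 5.** Suppose a homeomorphism $H$ of $\Sigma^{\mathbb M}\times\mathcal C$ preserves the mark set of the first coordinate and maps $P(\Gamma)\times\mathcal C$ onto $P(\Gamma')\times\mathcal C$. Then $F_\Gamma\cong F_{\Gamma'}$.

*Proof.* Pull back $F_{\Gamma'}$ by $H$. Both automata are then skew products over $(z,c,x)\mapsto(z,c,\sigma x)$.

Fix $(z,c)$. A nonzero increment of either system comes from a mark or an error. In the first case the other system makes the same mark, and (A) applies. In the second case the other control sequence is invalid, and (B) applies. The resulting identity depends on finitely many coordinates of $(z,c)$, so it holds on an invariant clopen set. Apply Lemma 4 and absorb $\mathrm{id}_{\mathcal C}$ into the spare bits. ∎

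### An obstruction to embedding

**Lemma 6.** Suppose $z\in P(\Gamma')$ makes infinitely many distinct paint marks. Put $G=F_{\Gamma'}$. Take a point with control sequence $z$ whose $X$-coordinate has a dense forward orbit, and let $W$ be the closure of its forward $G$-orbit.

1. No continuous $\chi:W\to\mathbb Z_6$ satisfies $\chi\circ G=\chi+3$.
2. If every sequence in $P(\Gamma)$ makes finitely many paint marks, then $(W,G)$ does not embed in $F_\Gamma$. This remains true if $F_\Gamma$ has extra tracks that are shifted but never read.

*Proof.* The control sequence and spare bits are constant on $W$, and $W$ projects onto $X$. We use streams $x$ of period $N$ with $x_0(t)=1$ exactly when $N\mid t$. For these, the sum of (1) over $N$ steps is $x_j(k\bmod N)$.

*Part 1.* By uniform continuity, $\chi$ depends only on $x$ and the accumulators in some $m$-window. Choose an odd $N$ such that the distinct last entries of marks in $R(z|_m)$ are incongruent modulo $N$. For $j\ge1$, put $x_j(t)=1$ exactly when $t\equiv k\pmod N$ for some $(j,0,k)\in R(z|_m)$. Take $v\in W$ over this $x$.

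Consider the window over $N$ steps. A $0$-mark contributes $3+3N=0$ in $\mathbb Z_6$. A $+$-mark contributes $0$, by consistency. A paint mark contributes an even amount, and there are no errors. So all accumulators in the window return after $3N$ steps, and $\chi(G^{3N}v)=\chi(v)$. But $\chi$ has increased by $9N=3$, a contradiction.

*Part 2.* Let $\phi$ be an embedding. Control sequences are invariant, so all points of $\phi(W)$ have the same control sequence $z'$. If $z'$ were invalid, (B) would give a function
$$\chi=(\text{sum of one or two accumulators})-u(x)$$
that increases by $3$ at each step, contradicting part 1. So $z'$ is valid, and all its paint marks are already made in some $m'$-window.

By uniform continuity, choose $m$ with this property: if two points of $W$ have the same $x$ and the same accumulators in the $m$-window, then their images have the same stream symbol at index $0$ and the same accumulators in the $m'$-window.

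Choose $(\star,k)\in R(z)\setminus R(z|_m)$. Choose $N$ so that $k\not\equiv k'\pmod N$ for all $(\star,k')\in R(z|_m)$. Let $x_1$ be the indicator of $k+N\mathbb Z$, and let $x_j=0$ for $j\ge2$. Take $v\in W$ over $x$, and put $v_1=G^{2N}v$.

Over $2N$ steps, the accumulators of paint marks congruent to $k$ increase by $4$, and all others return. Thus $v_1\ne v$ and $G^{6N}v=v$. Moreover, for every $t\ge0$, the points $G^tv$ and $G^tv_1$ have the same stream and the same accumulators in the $m$-window.

Let $x'$ be the stream of $\phi(v)$, including any extra tracks. Then $x'$ and $\sigma^{2N}x'$ agree at all nonnegative indices. Both have period $6N$, so they are equal. Hence $F_\Gamma^{2N}$ acts over $(z',x')$ by adding a fixed vector $\eta$ to the accumulators, and $3\eta=0$.

The vector $\eta$ vanishes in the $m'$-window. By (A), it therefore vanishes at every paint cell. Its other entries are multiples of $3$, so $2\eta=0$. Thus $\eta=0$ and $\phi(v_1)=\phi(v)$, contradicting injectivity. ∎

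## 4. Extending over invalid sequences

Call $z,z'\in\Sigma^{\mathbb M}$ *twins* if there is a finite interval $I=[-a,b)\cap\mathbb M$, with $a,b\ge0$, such that:

- they agree outside $I$, and neither has a wall in $I$;
- their restrictions to $I$ make the same marks and have the same positions $p$ at both ends.

This is an equivalence relation: for transitivity, take the union of the two intervals. Twins have the same mark set.

**Lemma 7.** Let $P=P(\Gamma)$ and $P'=P(\Gamma')$ be nonempty and have the same set of $20$-windows. Let $h:P\to P'$ be a homeomorphism preserving $R$. Then $h\times\mathrm{id}_{\mathcal C}$ extends to a homeomorphism $H$ of $\Sigma^{\mathbb M}\times\mathcal C$ such that, for $z\notin P$, the first coordinate of $H(z,c)$ is a twin of $z$.

*Proof.* For $z\notin P$, take the least $n$ such that the cylinder $[z|_n]$ misses $P$. Call it a *$P$-piece of level $n$*. These pieces partition the complement of $P$, and there are finitely many of each level. Define $P'$-pieces likewise.

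**Step 1: placing pieces inside pieces.** We assign to each $P$-piece $C$ a $P'$-piece $\alpha(C)$, together with a homeomorphism from $C$ onto a clopen subset of $\alpha(C)$ that sends each point to a twin.

If $C$ has level at most $20$, it is also a $P'$-piece, and we use the identity.

Suppose its level is $N+1$, with $N\ge20$. Let $v$ be its $N$-window, and choose $z_C\in P$ with this window. Let $m=m(C)$ be the largest integer in $[0,N/2]$ such that $u=h(z_C)|_m$ satisfies $R(u)\subseteq R(v)$. Each of $u,v$ contains at most $2N/40+1\le N/10$ instructions.

Extend $u$ to a word $w$ on the same interval as $v$. On the right:

1. write $\mathrm{up}_1\mathrm{down}_1$;
2. move silently to the position at the left end of $v$;
3. write all instructions of $v$ in order.

This takes at most $2+3N/10\le N-m$ letters. If $\mathbb M=\mathbb Z$, also add at most $2N/10$ silent moves on the left, to match the left end position of $v$. Fill the remaining places with $0$.

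Now $w$ and $v$ have the same marks and end positions, so replacing $v$ by $w$ sends points of $C$ to twins. The image is a cylinder with $m$-window $u$ and a silent move at index $m$. It therefore lies in a $P'$-piece of level $m+1$, which we call $\alpha(C)$.

We claim:

$(*)$ If points of pieces $C_k$ converge to $z\in P$, then the levels of $\alpha(C_k)$ tend to infinity and $\alpha(C_k)$ shrinks to $h(z)$.

Indeed, the levels of $C_k$ tend to infinity, so $z_{C_k}\to z$. Fix $m$. The finite set $R(h(z)|_m)$ is contained in $R(z)$, hence in $R(z|_{m'})$ for some $m'$. By continuity of $h$, we get $m(C_k)\ge m$ for large $k$. This proves $(*)$.

Any infinite family of pieces accumulates at a point of $P$. So $(*)$ also shows that $\alpha$ is finite-to-one.

**Step 2: absorbing the pieces.** Form a compact space $Z$ by gluing two copies of $\Sigma^{\mathbb M}\times\mathcal C$ along $h\times\mathrm{id}$. For each $P'$-piece $C'$, of level $n$, there is a homeomorphism
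$$\Big(C'\sqcup\bigsqcup_{\alpha(C)=C'}C\Big)\times\mathcal C\longrightarrow C'\times\mathcal C$$
that sends first coordinates to twins and preserves the first $n$ bits of $\mathcal C$. To absorb one piece $C$, identify it with its clopen image $U\subseteq C'$. Then map $(U\sqcup U)\times\mathcal C$ onto $U\times\mathcal C$ by inserting, after the first $n$ bits, a bit that names the copy. Repeat this finitely many times.

Together with the identity on $P'\times\mathcal C$, these maps form a bijection $\Phi':Z\to\Sigma^{\mathbb M}\times\mathcal C$. It is continuous on each piece. It is continuous at the glued set by $(*)$, because pieces of high level are small and their maps preserve many bits. Hence it is a homeomorphism.

Exchanging $P$ and $P'$ gives a homeomorphism $\Phi:Z\to\Sigma^{\mathbb M}\times\mathcal C$ that is the identity on $P\times\mathcal C$. Take $H=\Phi'\Phi^{-1}$. ∎

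## 5. Two machines from a linear order

We use the Kleene–Brouwer normal form [6]. For every $\Sigma^1_1$ set $Q$ there are uniformly computable linear orders $\prec_e$ on $\mathbb N$ such that $e\in Q$ exactly when $\prec_e$ has an infinite descending sequence. By adding a top element, we may assume that $0$ is greatest.

Fix such an order $\prec$. Fix also a computable $\nu:\mathbb N\to\mathbb N$ that takes every value infinitely often.

### Construction

The counters are $\mathsf n=1,\mathsf r,\mathsf t,\mathsf a,\mathsf b$ and some scratch counters. Write $\langle k,a\rangle$ for the values $\mathsf n=k$, $\mathsf a=a$, with all other counters zero. Put $\langle k\rangle=\langle k,0\rangle$.

A fixed number of counters suffices to compute all computable functions, uniformly in their indices [7]. So for an absolute constant $d$ we can effectively construct a deterministic counter program $\mathrm{Test}$ with the following behaviour. It never paints or touches $\mathsf n$. Start it with $\mathsf a=a$, $\mathsf b=m$ and its other counters zero. If $\nu(m)\prec a$, it exits with $\mathsf a=\nu(m)$ and its other counters zero. Otherwise it reaches a dead end.

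In the following graph fragments, a word denotes a chain of edges, and $U^*$ denotes a cycle spelling $U$ attached at the current vertex.
$$
\begin{aligned}
\mathrm{Move}(i,j)&=\mathrm{zero}_j\,(\mathrm{dec}_i\,\mathrm{inc}_j)^*\,\mathrm{zero}_i,\\
\mathrm{Echo}(i,j)&=\mathrm{Move}(i,j)\,\mathrm{Move}(j,i),\\
\mathrm{Fill}&=\mathrm{Move}(\mathsf n,\mathsf r)\,\big(\mathrm{dec}_{\mathsf r}\,\mathrm{inc}_{\mathsf n}\,\mathrm{paint}\ \mathrm{Echo}(\mathsf n,\mathsf t)\,\mathrm{Echo}(\mathsf r,\mathsf t)\big)^*\,\mathrm{zero}_{\mathsf r},\\
\mathrm{Round}&=\mathrm{inc}_{\mathsf n}\,\Big(\prod_{j\ne\mathsf n}\mathrm{Echo}(\mathsf n,j)\Big)\,\mathrm{Fill},\\
\mathrm{Guess}&=\Big(\prod_j\mathrm{inc}_j\Big)^*\,\mathrm{nop}\,\Big(\prod_{j\ne\mathsf b}\mathrm{dec}_j\Big)^*\,\mathrm{zero}_{\mathsf t},\\
\mathrm{Step}&=\Big(\prod_{j\ne\mathsf n,\mathsf a}\mathrm{zero}_j\Big)\,\mathrm{Echo}(\mathsf a,\mathsf t)\ \mathrm{Guess}\ \mathrm{Test}\ \mathrm{inc}_{\mathsf n}\,\mathrm{Fill}.
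\end{aligned}
$$
Call the first cycle of Guess the *guess loop*.

A complete traversal of Round or Step tests every counter for zero. By Lemma 3, it is a run whenever it is consistent. We record four facts, locating marks by actual counter values.

**(R)** For each $k\ge0$, Round has exactly one consistent traversal from $\langle k\rangle$ to $\langle k+1\rangle$, and it has no others. The marks of this traversal are $(j,0,0)$, $(j,+,i)$ and $(\star,i)$, for all $j$ and $1\le i\le k+1$.

**(S)** The consistent traversals of Step go from $\langle k,a\rangle$ to $\langle k+1,\nu(m)\rangle$. There is exactly one for each $k,a,m$ with $\nu(m)\prec a$, where $m$ counts the turns of the guess loop. Every counter reaches at least $m$, and the paint marks are $(\star,1),\dots,(\star,k+1)$.

**(L)** No run stays inside Round forever, in either time direction. A run that stays inside a single Step for all future time ends in the guess loop. Indeed, Test terminates, and each other loop except the guess loop decreases some counter with every turn. Each loop of Round also increases some counter with every turn.

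**(F)** A consistent path inside one copy of Fill paints finitely often, even if it is not a run. Indeed, between consecutive paints both $\mathsf n$ and $\mathsf r$ are tested, $\mathsf n$ gains one, and $\mathsf r$ loses one. Lemma 3 bounds both below.

The machines $\Gamma$ and $\Gamma'$ share the following parts:

- three copies of Round, from $s_i$ to $t_i$ for $i=0,1,2$;
- a vertex $o$ with a nop loop, a nop edge to $s_0$, and $\mathrm{zero}_{\mathsf n}$ edges to $s_1$ and $s_2$;
- a vertex $g$, a nop edge from each $t_i$ to $g$, and a copy of Step from $g$ to $g$.

They differ only in the targets of two further nop edges, the *links*:
$$\Gamma:\quad t_0\to s_1,\quad t_1\to s_2;\qquad\qquad\Gamma':\quad t_0\to s_2,\quad t_1\to s_1.$$
Corresponding edges receive the same numbers.

### The well-founded case

**Lemma 8.** Some sequence in $P(\Gamma')$ makes infinitely many paint marks. If $\prec$ is well-founded, no sequence in $P(\Gamma)$ does.

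*Proof.* In $\Gamma'$, leave $o$ with all counters zero and repeat the Round from $s_1$ forever. If $\mathbb M=\mathbb Z$, precede this by the loop at $o$.

A path in $\Gamma$ visits each copy of Round at most once. If it is consistent, it contains only finitely many complete Steps. Indeed, by (S), infinitely many towards the future give a descending sequence, and infinitely many towards the past make $\mathsf n$ negative. So the path makes finitely many visits to copies of Fill, and (F) applies. ∎

### The ill-founded case

**Lemma 9.** If $\prec$ is ill-founded, there is an $R$-preserving homeomorphism $P(\Gamma)\to P(\Gamma')$. The two sets are nonempty and have the same $20$-windows.

*Proof.* For a vertex $v$, let $\mathrm{Fut}(v)$ be the compact space of consistent right-infinite paths of $\Gamma$ starting at $v$. Let $\mathrm{Past}(v)$ be the space of consistent left-infinite paths ending at $v$. In both, the origin is at $v$. Primes denote the same spaces for $\Gamma'$. An *isomorphism* is an $R$-preserving homeomorphism.

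**Step 1: all the spaces $\mathrm{Past}(t_i)$ and $\mathrm{Past}'(t_i)$ are isomorphic.**

In either machine, exactly one left-infinite run arrives at $s_i$ with values $\langle k\rangle$. If $i=0$ or $k=0$, it comes directly from $o$. Otherwise it comes through a link, preceded by the Round from $\langle k-1\rangle$. This follows from (R) and (L), by induction on $k$. By (R), all marks of this run are also made by the next Round, from $\langle k\rangle$ to $\langle k+1\rangle$.

Now truncate a path ending at $t_i$ to its final stay in Round, which is either infinite or a complete traversal. By the preceding paragraph, truncation preserves marks and is a continuous bijection onto the space of all consistent such stays. (For the topology, pad finite stays with blanks.) This space depends on neither $i$ nor the machine.

**Step 2: the spaces $\mathrm{Fut}(s_i)$ and $\mathrm{Fut}'(s_i)$, for $i=1,2$, are all isomorphic.**

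A path in one of these spaces either stays in its first Round forever, or completes it with some values $\langle k\rangle$. In the latter case it continues with an arbitrary infinite run from $t_i$ with these values. Define the *height* of this continuation to be its number of complete Rounds and Steps, in $\mathbb N\cup\{\infty\}$.

By (L), a continuation ends in the guess loop, or has infinitely many Rounds, or has infinitely many Steps. In the last case its guesses are distinct. In all three cases every counter is unbounded. So the marks of the whole path are all $(j,0,0)$, all $(j,+,m)$ with $m\ge1$, and all $(\star,m)$ with $1\le m\le k+\text{height}$. They depend only on $k$ and the height.

It therefore suffices to find, for each $k$, height-preserving homeomorphisms between the four spaces of continuations. We can then copy the first Round and apply these maps afterwards. The result is continuous also at paths that never finish the first Round, because it copies arbitrarily long prefixes of nearby paths.

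Let $T$ be the tree of finite sequences $(m_1,\dots,m_q)$ with
$$0\succ\nu(m_1)\succ\dots\succ\nu(m_q).$$
Let $D$ consist of the nodes and infinite branches of $T$, with length as height. By (S) and (L), $D$ parametrizes the infinite runs from $g$ with values $\langle k\rangle$. A node represents the run that makes those guesses and then stays in the guess loop. The cone of extensions of any node is clopen. These cones separate points, so by compactness they determine the topology. In particular, tree isomorphisms induce height-preserving homeomorphisms.

Write $D[q]$ for $D$ with heights raised by $q$. The spaces of continuations are:

- from $t_2$, in either machine: $D$;
- from $t_1$ in $\Gamma$: $D\sqcup D[1]$;
- from $t_1$ in $\Gamma'$: the one-point compactification of $\bigsqcup_{q\ge0}D[q]$, where the added point has height $\infty$.

Label each node by its last value $\nu(m_q)$, and label the root by $0$. Call a label *ill* if there is an infinite descending sequence below it. The root label is ill. By linearity, every label that is not ill lies below every ill label.

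Hence a node with an ill label has infinitely many children with each non-ill label, and infinitely many children with ill labels. Nodes with equal labels have identical subtrees. Matching children level by level shows that the subtree at every ill-labelled node is isomorphic to $T$. This remains true after deleting one ill-labelled child and its descendants.

Choose an infinite branch, and let $D_q$ be the cone at its node of length $q$. All nodes of the branch have ill labels, so
$$D_q\cong D[q]\qquad\text{and}\qquad D_q\setminus D_{q+1}\cong D[q],$$
preserving height. Thus $D=(D_0\setminus D_1)\sqcup D_1\cong D\sqcup D[1]$. Also, $D$ is the one-point compactification of $\bigsqcup_q(D_q\setminus D_{q+1})$, with the branch as the added point. This completes Step 2.

**Step 3: all paths.**

For any vertex $v$, define $\mathrm{Fut}(v)\to\mathrm{Fut}'(v)$ as follows. Leave link-free paths unchanged. Otherwise keep the path up to its first link, take the link of $\Gamma'$ with the same source, and apply a fixed isomorphism from Step 2 to the remainder. This preserves marks, and hence consistency. It is bijective. It is continuous, since near a link-free path it preserves long prefixes.

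Similarly, Step 1 gives an isomorphism $\mathrm{Past}(v)\to\mathrm{Past}'(v)$. Here we replace the last link by the link of $\Gamma'$ with the same target.

Cut a bi-infinite path at the origin and apply both maps. Its mark set is the union of those of its halves, so it is preserved, and so is consistency. For either choice of $\mathbb M$, we obtain an isomorphism between the spaces of consistent $\mathbb M$-indexed paths. It preserves the number of the edge at index $0$.

A valid sequence is uniquely described by such a path and a finite datum. For $\mathbb M=\mathbb N$, the datum is the initial binary word. For $\mathbb M=\mathbb Z$, it is the index in $[0,\ell)$ where the code of edge $0$ begins. Keeping this datum gives the required homeomorphism. Both sets are nonempty because of the loop at $o$.

Finally, the padding $0^{40}$ ensures that a $20$-window meets the label or number of at most one edge. So the set of $20$-windows is determined by which edges can occur at index $0$ of a consistent path. These edges are the same for both machines. ∎

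**Proof of Theorem 1(a).** Construct $\Gamma,\Gamma'$ from $\prec_e$, and put $F_e=F_\Gamma$ and $G_e=F_{\Gamma'}$. If $e\in Q$, Lemmas 9, 7 and 5 give a conjugacy. If $e\notin Q$, Lemmas 8 and 6 exclude an embedding. ∎

With $\mathbb M=\mathbb Z$, the same proof gives part (b) for the alphabet $A_0$.

## 6. Reversible automata over every alphabet

Let $\mathbb M=\mathbb Z$ and $0,1\in A$. Take the states of $A_0$ whose control letter is not a wall, and add one *return bit* per track. Encode the resulting states by distinct *blocks*
$$110\,b_1\,0\,b_2\,0\cdots b_k\,0\qquad(b_i\in\{0,1\})$$
of a common length $\Lambda>3$. Distinct occurrences of blocks never overlap. So replacing blocks by blocks preserves the *skeleton* of a configuration, meaning the set of sites where blocks begin.

A *segment* is a maximal run of adjacent blocks, viewed as a row of cells. We pad its control sequence with walls beyond any ends.

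Define a CA $\widehat F_\Gamma$ on $A^{\mathbb Z}$ as follows. Letters outside blocks stay fixed. On each track of a segment, the track words form an upper lane moving left, as before. The return bits form a lower lane moving right. At each end of the segment, the bit leaving one lane enters the other. Accumulators change as before, except that the second accumulator of an end cell always increases by $3$. The lane motion permutes bits and the increments can be subtracted, so $\widehat F_\Gamma$ is reversible.

We first split off a Cantor identity factor, using a standard topological fact.

**Lemma 10.** Let $\pi:Z\to Y$ be an open continuous surjection of compact zero-dimensional metric spaces. If no fibre has an isolated point, there is a homeomorphism $Z\to Y\times\mathcal C$ with first coordinate $\pi$.

*Proof.* Call a clopen set *full* if it meets every fibre. A full set splits into two full sets. Indeed, a clopen splitting that works over one point works nearby, and we can patch over a finite clopen partition of $Y$. The same holds over any clopen subset of $Y$.

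Given a full set, partition it into clopen sets of diameter less than $\varepsilon$. Their images are clopen. So $Y$ has a finite clopen partition over each part of which each set is full or empty. Split further to obtain exactly $2^k$ full sets over every part, for a common $k\ge1$. Numbering these and taking unions gives $2^k$ full sets whose fibres have diameter less than $\varepsilon$.

Iterate with $\varepsilon\to0$. The successive addresses define a continuous map $Z\to\mathcal C$ that is bijective on each fibre. ∎

Let $E_\Gamma$ be the factor of $\widehat F_\Gamma$ that forgets the spare bits and the letters outside blocks.

**Lemma 11.** $\widehat F_\Gamma\cong E_\Gamma\times\mathrm{id}_{\mathcal C}$.

*Proof.* The *background* of a configuration is obtained by resetting every block to a default state, keeping its spare bit. A configuration is a pair consisting of a point of $E_\Gamma$ and a background with the same skeleton. The background never changes. So it suffices to apply Lemma 10 to the map from backgrounds to skeletons.

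*The map is open.* Take a background and a large interval that cuts none of its blocks. Any sufficiently close skeleton is realized as follows. Keep this interval, insert the prescribed blocks outside it, and fill the other sites with $0$ on the left and $1$ on the right. An unwanted block cannot overlap a prescribed one. It starts with $1$ and ends with $0$, so it would lie inside the kept interval, which is impossible.

*Fibres have no isolated points.* If there are infinitely many blocks, flip a distant spare bit. Otherwise replace a distant right tail by $1^\infty$ or by $1^\Lambda01^\infty$. Both replacements preserve the skeleton, and at least one changes the background. ∎

**Proof of Theorem 1(b).** Put $F_e=\widehat F_\Gamma$ and $G_e=\widehat F_{\Gamma'}$.

*Suppose $e\in Q$.* Forgetting the accumulators in $E_\Gamma$ or $E_{\Gamma'}$ gives the same system $(B,S)$. Use part of the Cantor factor from Lemma 11 to put two constant dummy accumulators at each of the infinitely many sites where no block begins. Both automata then become skew products, as in Lemma 4, over $(B\times\mathcal C,S\times\mathrm{id})$.

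Let $H$ be given by Lemmas 9 and 7. We lift it to a map $\widehat H$ of $B\times\mathcal C$. If site $0$ lies in no block, do nothing. Otherwise call its segment *central*, and give the cell containing site $0$ the index $0$. Let $z$ be the padded control sequence, and write $H(z,c)=(z',c')$.

Either $z$ and $z'$ are both valid, or they are twins. In both cases they have walls at the same places, and the same positions $p$ at any finite ends of the segment. So their upper lanes, indexed as in §3, have the same index sets. Replace $(z,c)$ by $(z',c')$, keep every lane as an indexed sequence, and cut the upper lanes into words according to $z'$. This map $\widehat H$ is continuous and commutes with $S\times\mathrm{id}$. Its inverse is constructed in the same way from $H^{-1}$.

Pull back the increments of $G_e$ by $\widehat H$. We check that the two families generate each other.

- First increments outside the central segment coincide.
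- In the central segment both systems make the same marks. The identity in (A) still holds, since it only follows bits along the upper lanes between two of their indices.
- Suppose a second increment of one system equals $3$. If some segment has an end, the other system has the increment $3$ at that end. Otherwise there is a single bi-infinite segment, both control sequences are invalid, and (B) applies.

Each resulting identity is witnessed by finitely much static data, so it holds on an invariant clopen set. Lemmas 4 and 11 give $F_e\cong G_e$.

*Suppose $e\notin Q$.* By Lemma 8, we can form the system $W$ of Lemma 6. It is a subsystem of $G_e$, realized on a bi-infinite segment with all return bits zero. Suppose it embeds in $F_e$. The skeleton is constant on the image, and there are three cases.

- There are no blocks. Then the image consists of fixed points, but $W$ does not.
- Some segment has an end. The second accumulator there contradicts Lemma 6(1).
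- There is one bi-infinite segment. On such configurations $F_e$ is $F_\Gamma$ with extra unread tracks, namely the lower lanes indexed in reverse. This contradicts Lemma 6(2).

So $G_e$ does not embed in $F_e$. ∎

## 7. What remains open

The construction does not determine the exact complexity of the factor problem. It also does not settle conjugacy of *reversible one-sided* automata, since the automata in Theorem 1(a) are $2^{d+1}$-to-one.

## References

1. J. Jalonen, J. Kari, *Conjugacy of one-dimensional one-sided cellular automata is undecidable*, SOFSEM 2018, LNCS 10706, 227–238. arXiv:1710.08111.
2. J. Jalonen, J. Kari, *On the conjugacy problem of cellular automata*, Information and Computation 274 (2020), 104531.
3. V. Salo, *Conjugacy of reversible cellular automata and one-head machines*, arXiv:2011.07827.
4. V. Salo, *Conjugacy problems in higher-dimensional Thompson groups*, arXiv:2610.11124.
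5. A. Gajardo, V. Salo, *Time-symmetry is undecidable for one-dimensional cellular automata*, arXiv:2612.11063.
6. G. E. Sacks, *Higher Recursion Theory*, Springer, 1990.
7. M. Minsky, *Computation: Finite and Infinite Machines*, Prentice-Hall, 1967.
8. B. Knaster, M. Reichbach, *Notion d'homogénéité et prolongements des homéomorphies*, Fundamenta Mathematicae 40 (1953).
9. E. Fokina, S.-D. Friedman, V. Harizanov, J. Knight, C. McCoy, A. Montalbán, *Isomorphism relations on computable structures*, Journal of Symbolic Logic 77 (2012).
10. K. H. Kim, F. W. Roush, *On the automorphism groups of subshifts*, Pure Mathematics and Applications, Series B, 1 (1990).
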